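\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
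\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}

\title{Kazhdan subgroups of scissors automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scissors automorphism group of a polytope consists of all ways of
cutting it into finitely many polytopes and reassembling it by isometries.
We prove that, for a Euclidean or hyperbolic polytope of any dimension,
every subgroup with Kazhdan's property (T) is finite.
This was known in dimension one, and for pieces moved by translations.
The proof shows that the cocycle recording the isometries is
locally a homomorphism, and then uses an invariant billiard flow
to show that its derivative vanishes.
For spherical polytopes the answer is different.
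Infinite Kazhdan subgroups never exist in dimension at most $3$
and always exist in dimension at least $5$.
In dimension $4$ they appear when the volume passes half that of the sphere.
\end{abstract}

\section{Introduction}

A scissors automorphism of a polytope $P$ cuts $P$ into
finitely many polytopes and puts them back together, by isometries,
to form $P$ again.
These maps form a group $\Aut(P)$, which was studied by
A. Kupers, E. Lemann, C. Malkiewich, J. Miller and R. Sroka \cite{KLMMS}
in connection with scissors congruence $K$-theory.
For an interval it is the group of interval exchanges with flips.
In higher dimensions it contains the polytope exchange transformations
and the invertible piecewise rotations with polyhedral pieces.
One would like to know which abstract groups act in this way,
and groups with Kazhdan's property (T) are a standard test case.
F. Dahmani, K. Fujiwara and V. Guirardel \cite{DFG} proved that
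a Kazhdan group of interval exchanges is finite.
Y. Cornulier \cite{Co} extended this to piecewise affine bijections
of the circle; see also \cite{LMT}.
In higher dimensions, Cornulier and O. Lacourte \cite[Proposition 1.18]{CL}
proved finiteness for rectangle exchanges, and noted that
their proof covers all piecewise translations.
That proof goes back to K. Juschenko and M. de la Salle \cite{JS},
and it depends on the slow growth of the group of translations involved.
As far as we know, the question has remained open for pieces that are rotated.
Here there is a real obstacle.
For $n\geq5$ the group $SO(n)$ contains infinite Kazhdan groups,
by G. Margulis \cite{Ma} and D. Sullivan \cite{Su}.
They act on a round ball inside $P$, and each of their elements
is the germ of a scissors automorphism (Remark \ref{germs}).

In this paper we answer the question for Euclidean and hyperbolic polytopes
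of all dimensions: every Kazhdan subgroup $\Gamma$ of $\Aut(P)$ is finite
(Theorem \ref{main}).
The proof is a rigidity argument for the cocycle which records
the isometry that an element of $\Gamma$ uses at a point.
We first show that the closure of $\Gamma$ is a compact group, and that
on almost every orbit the cocycle determines a local homomorphism
from this group to the isometry group (Proposition \ref{linearpart}).
The derivative of this homomorphism plays the role of a family of Killing fields.
Next, property (T) allows us to cut and reglue $P$ along a measurable set
of finite area so that the gluing becomes $\Gamma$-invariant.
This gives a billiard flow commuting with $\Gamma$
(Proposition \ref{billiard}).
Poincar\'e recurrence for this flow forces the derivative to vanish,
much as in Bochner's theorem \cite{Bo} on Killing fields of
compact manifolds of nonpositive curvature.
Several ingredients have precedents.
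Applying property (T) to neighborhoods of the diagonal is familiar
from the work of R. Zimmer \cite{Zi90} and A. Ioana \cite{Io}.
The passage to a local homomorphism is a majority argument
in the manner of \cite{BLR}.
The regluing is a measured counterpart of the use of commensurated sets
in \cite{Co,LMT}.
On the sphere, Killing fields need not vanish, and the conclusion changes.
There are no infinite Kazhdan subgroups in dimension at most $3$,
and there always are some in dimension at least $5$.
In dimension $4$ the threshold is half the volume of the sphere
(Theorem \ref{spherical}).
We do not decide the case of polytopes whose volume is exactly the threshold.

Section 2 fixes notation and reduces the problem to
the finiteness of almost every orbit.
Section 3 constructs the local homomorphisms,
and it applies to all three geometries.
Section 4 builds the invariant billiard.
The two are combined in Section 5 to prove the main theorem.
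Section 6 treats spherical polytopes and ends with some problems.

\section{Preliminaries}

\subsection{Scissors automorphisms}

Let $\X$ be Euclidean space $\EE^n$, hyperbolic space $\HH^n$
or the sphere $\Sph^n$, where $n\geq1$.
Its full isometry group $G$ is a unimodular linear Lie group.
We fix a point $o\in\X$ and an orthonormal frame at $o$,
and thereby identify $G$ with the bundle of orthonormal frames of $\X$.
The frame $y\in G$ is based at $yo$.
Let $M\cong O(n)$ be the stabilizer of $o$.
We write $\fg=\fm\oplus\fp$ for the Lie algebra of $G$,
where $\fp$ consists of the infinitesimal transvections at $o$.
Thus $[\fm,\fp]\subset\fp$, $[\fp,\fp]\subset\fm$,
and $M$ acts on $\fp$ as $O(n)$ acts on $\R^n$.
A hyperplane is a complete totally geodesic hypersurface of $\X$.
A polytope is a nonempty finite union of compact geodesic $n$-simplices.
A decomposition of a polytope expresses it as a finite union of polytopes
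with pairwise disjoint interiors.

\begin{definition}[{cf.\ \cite{KLMMS}}]
A scissors automorphism of a polytope $P$ is given by
a decomposition $P=P_1\cup\dots\cup P_r$ and elements $g_1,\dots,g_r\in G$
such that $g_1P_1\cup\dots\cup g_rP_r$ is again a decomposition of $P$.
It acts by $g_i$ on the interior of $P_i$.
Two scissors automorphisms are identified when they agree almost everywhere.
They form a group, denoted by $\Aut(P)$.
\end{definition}

\subsection{Kazhdan groups and linear groups}

By a Kazhdan group we mean a discrete group with property (T).
This property passes to quotients, to subgroups of finite index
and to extensions, and abelian Kazhdan groups are finite.
We also use the following facts.

\begin{theorem}[{\cite[Chapters 1 and 2]{BHV}}]\label{propertyT}
A Kazhdan group $\Gamma$ has a finite symmetric generating set $S$,
and the following hold.
\begin{enumerate}
\item There is $\kappa>0$ such that, in every orthogonal or unitary
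representation of $\Gamma$, every vector $u$ is within
$\kappa^{-1}\max_{s\in S}\lVert su-u\rVert$ of an invariant vector.
\item Every affine isometric action of $\Gamma$ on a real Hilbert space
has bounded orbits.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{GHW}}]\label{GHW}
\begin{enumerate}
\item A finitely generated linear group $L$ embeds coarsely in
a Hilbert space $\cH$.
In particular, for every finite set $\Xi\subset L$ there is $F:L\to\cH$
such that $\lVert F(\xi\ell)-F(\ell)\rVert\leq1$ for $\xi\in\Xi$, $\ell\in L$,
and such that, for each $R$, the subsets of $L$ whose images have
diameter at most $R$ have bounded cardinality.
\item Countable subgroups of $GL_2(\C)$ have the Haagerup property.
In particular, Kazhdan subgroups of $GL_2(\C)$ are finite.
\end{enumerate}
\end{theorem}

\subsection{The action on frames}

From here to the end of Section 5, we fix a polytope $P\subset\X$,
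a Kazhdan subgroup $\Gamma\subset\Aut(P)$,
and $S$ and $\kappa$ as in Theorem \ref{propertyT}.
Choose a decomposition for each $s\in S$.
Let $\Xi\subset G$ be the finite set of isometries that occur,
and let $\cA_0$ be a finite set of hyperplanes
whose union contains the boundaries of all the pieces.
Let $L\subset G$ be generated by $\Xi$ and
the reflections in the hyperplanes of $\cA_0$, and put $\cA:=L\cA_0$.
Then $L$ is finitely generated, $\cA$ is countable,
and $L$ contains the reflection in every hyperplane of $\cA$.

By induction on word length, each $\gamma\in\Gamma$ admits a finite set
$\cA_0\subset\cA_\gamma\subset\cA$ such that $\gamma$ is given by
a single element of $L$ on each component of $P\setminus\bigcup\cA_\gamma$.
Put
\[
Y:=\Bigl\{y\in G\Bigm| yo\in P\setminus\bigcup\cA\Bigr\}.
\]
For $y\in Y$, let $c(\gamma,y)\in L$ be the isometry
by which $\gamma$ acts near $yo$.
The formula $\gamma\cdot y:=c(\gamma,y)y$ defines an action of $\Gamma$ on $Y$,
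and $c$ is a cocycle for it.
We always use a dot for actions, and juxtaposition for products in $G$.
The action commutes with right multiplication by $M$.
It preserves the Haar measure $\mu$ of $G$, which we normalize by $\mu(Y)=1$.
An element of $\Gamma$ that fixes almost every point of $Y$ is trivial.

The next lemma uses M. Gromov's observation \cite{Gr} that
expanders obstruct coarse embeddings into Hilbert space.

\begin{lemma}\label{finiteorbits}
If almost every orbit of $\Gamma$ in $Y$ is finite, then $\Gamma$ is finite.
\end{lemma}

\begin{proof}
Take $F:L\to\cH$ as in Theorem \ref{GHW} (1).
Let $\cO=\Gamma\cdot y$ be a finite orbit.
It is contained in $Ly$, so we can define $u:\cO\to\cH$
by $u(\ell y):=F(\ell)$.
Regard $u$ as a vector of $L^2(\cO,\cH)$,
with respect to the uniform probability measure.
Since $c(s,\cdot)$ takes values in $\Xi$,
we have $\lVert su-u\rVert\leq1$ for all $s\in S$.
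Hence $u$ is within $\kappa^{-1}$ of a constant function.
By Chebyshev's inequality, $u$ maps at least three quarters of $\cO$
into a ball of radius $2\kappa^{-1}$.
Therefore $\#\cO\leq N$ for some $N$ that does not depend on $\cO$.

The finitely generated group $\Gamma$ has only finitely many subgroups
of index at most $N$.
Their intersection has finite index and fixes almost every point of $Y$,
so it is trivial.
\end{proof}

\section{Linear parts of orbit maps}

Fix a left invariant metric $d$ on $G$ which defines its topology.
Let $B(y,\delta)$ be the open ball, and let $v(\delta)$ be its measure,
which is independent of $y$.
For $\gamma\in\Gamma$, $y\in Y$ and small $\delta>0$, we set
\[
p_{\gamma,\delta}(y):=v(\delta)^{-1}
\mu\{z\in Y\cap B(y,\delta)\mid c(\gamma,z)=c(\gamma,y)\},
\]
\[
\omega(\delta):=\sup_{\gamma\in\Gamma}\int_Y(1-p_{\gamma,\delta})\,d\mu.
\]

\begin{lemma}\label{uniform}
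We have $\omega(\delta)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts on $Y\times Y\times L$ by
\[
\gamma\cdot(y,z,\ell):=
\bigl(\gamma\cdot y,\ \gamma\cdot z,\ c(\gamma,y)\,\ell\,c(\gamma,z)^{-1}\bigr),
\]
preserving the product of $\mu\times\mu$ and counting measure.
Let $u_\delta$ be $v(\delta)^{-1/2}$ times the characteristic function of
$\{(y,z,1)\mid d(y,z)<\delta\}$.
A point $(y,z,1)$ of this set is mapped by $\gamma$ into the set
if and only if $c(\gamma,y)=c(\gamma,z)$.
Hence
\[
\langle\gamma u_\delta,u_\delta\rangle=\int_Yp_{\gamma,\delta}\,d\mu.
\]
For fixed $\gamma$ and $y$, we have $p_{\gamma,\delta}(y)=1$
when $\delta$ is small.
It follows that $\lVert u_\delta\rVert\to1$ and that
$\lVert su_\delta-u_\delta\rVert\to0$ for each $s\in S$.
By Theorem \ref{propertyT} (1),
$\lVert\gamma u_\delta-u_\delta\rVert\to0$ uniformly in $\gamma\in\Gamma$.
\end{proof}

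Let $\Aut(Y,\mu)$ be the group of measure preserving bijections of $Y$
modulo null sets, with the topology of convergence in measure.
It is a closed subgroup of the unitary group of $L^2(Y)$
in the strong topology.
Let $K$ be the closure of $\Gamma$ in $\Aut(Y,\mu)$.

\begin{lemma}
The group $K$ is compact and metrizable.
\end{lemma}

\begin{proof}
The operator
$(T_\delta f)(y):=v(\delta)^{-1}\int_{Y\cap B(y,\delta)}f\,d\mu$
on $L^2(Y)$ has bounded kernel, so it is compact.
Let $f$ be continuous on the compact set $\overline Y$,
with modulus of continuity $w_f$.
If $c(\gamma,z)=c(\gamma,y)$, then $d(\gamma\cdot z,\gamma\cdot y)=d(z,y)$.
Therefore
\[
\lvert T_\delta(f\circ\gamma)-f\circ\gamma\rvert
\leq w_f(\delta)+2\lVert f\rVert_\infty(1-p_{\gamma,\delta}).
\]
By Lemma \ref{uniform}, the right side tends to $0$ in $L^2(Y)$,
uniformly in $\gamma$.
So the orbit $\{f\circ\gamma\mid\gamma\in\Gamma\}$ is totally bounded.
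By density, the same is true for every $f\in L^2(Y)$.
A group of unitaries of a separable Hilbert space with totally bounded orbits
has compact metrizable closure in the unitary group.
\end{proof}

\begin{lemma}\label{almostaffine}
As $h\to1$ in $K$,
\[
\sup_{k\in K}\ \mu\bigl\{y\in Y\bigm|
(k\cdot y)^{-1}(kh\cdot y)\neq y^{-1}(h\cdot y)\bigr\}\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Fix a small $\delta>0$.
Choose $\delta'>0$ so that
$\mu(B(y,\delta)\cap B(y',\delta))\geq\frac23v(\delta)$
whenever $d(y,y')<\delta'$.
Let $\gamma\in\Gamma$.
Suppose that $d(y,y')<\delta'$ and that
$p_{\gamma,\delta}(y)$ and $p_{\gamma,\delta}(y')$ both exceed $2/3$.
Then some $z$ in the intersection of the two balls satisfies
$c(\gamma,y)=c(\gamma,z)=c(\gamma,y')$.
Consequently $(\gamma\cdot y)^{-1}(\gamma\cdot y')=y^{-1}y'$.

The set $\{p_{\gamma,\delta}\leq2/3\}$ has measure at most $3\omega(\delta)$.
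Taking $y'=h\cdot y$, we see that for $k=\gamma$
the measure in the statement is at most
\[
6\omega(\delta)+\mu\{y\mid d(y,h\cdot y)\geq\delta'\}.
\]
A general $k\in K$ is the limit almost everywhere of a sequence in $\Gamma$.
The equality holds for $k$ at almost every $y$ where it holds
for infinitely many terms of the sequence.
So the same bound is valid for $k$.
Now let $h\to1$ and then $\delta\to0$.
\end{proof}

By Mackey's point realization theorem \cite{Mac},
the action of $K$ is given, modulo null sets,
by a Borel action on a standard Borel space.
We work in this model and identify a conull subset of it
with a conull subset of $Y$.
The stabilizers $K_y$ are closed \cite[Section 2.1]{Zi84}.
On a conull $\Gamma$-invariant set,
the subgroup $\Gamma\subset K$ acts in the original way.
Let $m$ be the Haar probability measure of $K$.
By Fubini's theorem, for almost every $y$ the orbit map
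\[
\pi_y(k):=k\cdot y
\]
takes values in $Y\subset G$ for $m$-almost every $k$.

\begin{definition}
Let $\pi:K\to G$ be measurable.
A linear part of $\pi$ is a continuous local homomorphism $\theta$,
from a neighborhood of $1$ in $K$ to $G$, such that
\[
m\{k\in K\mid\pi(kh)=\pi(k)\theta(h)\}\longrightarrow1
\quad\text{as }h\to1.
\]
\end{definition}

Two linear parts of the same map agree near $1$.

\begin{proposition}\label{linearpart}
For almost every $y$, the map $\pi_y$ has a linear part $\theta_y$.
For $h$ near $1$, we have $\theta_y(h)=1$ if and only if $h\in K_y$.
\end{proposition}

\begin{proof}
For $h\in K$, put
\begin{align*}
e_y(h)&:=\inf_{g\in G}m\{k\mid\pi_y(kh)\neq\pi_y(k)g\},\\
e'_y(h)&:=m\{k\mid\pi_y(kh)\neq\pi_y(k)\,y^{-1}(h\cdot y)\}.
\end{align*}
The second function is defined for almost every $(y,h)$,
and $e_y\leq e'_y$.
The invariance of $m$ gives $e_y(h^{-1})=e_y(h)$ and
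$e_y(hh')\leq e_y(h)+e_y(h')$.

By Lemma \ref{almostaffine} and Fubini's theorem,
there are neighborhoods $V_i$ of $1$ such that
$\int_Ye'_y(h)\,d\mu(y)\leq2^{-i}$ for all $h\in V_i$.
Hence, for almost every $y$, the mean of $e'_y$ over $V_i$ tends to $0$.
Fix such a point $y$.
For each $\eta>0$, the set $W:=\{h\mid e'_y(h)<\eta\}$ has positive measure.
So $WW^{-1}$ is a neighborhood of $1$, and $e_y<2\eta$ on it.
This shows that $e_y(h)\to0$ as $h\to1$.

When $e_y(h)<1/3$, there is a unique $\theta_y(h)\in G$ such that
$\pi_y(kh)=\pi_y(k)\theta_y(h)$ on a set of measure greater than $2/3$.
The complement of this set has measure $e_y(h)$.
Suppose that $e_y<1/3$ at $h$, $h'$ and $hh'$.
Then some $k$ satisfies all three equalities
\[
\pi_y(k)\theta_y(hh')=\pi_y(khh')
=\pi_y(kh)\theta_y(h')=\pi_y(k)\theta_y(h)\theta_y(h').
\]
So $\theta_y$ is a local homomorphism.
As $h\to1$, the map $k\mapsto\pi_y(kh)$ tends to $\pi_y$ in measure,
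which gives $\theta_y(h)\to1$.
Thus $\theta_y$ is continuous near $1$ and is a linear part of $\pi_y$.

If $h\in K_y$, then $\pi_y(kh)=\pi_y(k)$ for all $k$, so $\theta_y(h)=1$.
If $\theta_y(h)=1$, then $kh\cdot y=k\cdot y$ for some $k$, so $h\in K_y$.
\end{proof}

By the Peter--Weyl theorem, there is a decreasing sequence of
closed normal subgroups $N_j\subset K$, with trivial intersection,
such that $K_j:=K/N_j$ is a Lie group.
Let $\fk_j$ be its Lie algebra, and put
\[
Y_j:=\{y\mid N_j\subset K_y\}.
\]
Since $G$ has no small subgroups,
$\theta_y$ is trivial on $N_j$ for all large $j$.
Hence the union of the $Y_j$ is conull.
For almost every $y\in Y_j$, the maps $\pi_y$ and $\theta_y$ descend to $K_j$.
We denote the derivative of $\theta_y$ by
\[
D_j(y):\fk_j\to\fg.
\]
It is a homomorphism of Lie algebras,
and its kernel is the Lie algebra of $K_y/N_j$.
It depends measurably on $y$.
Indeed, $\theta_y(h)$ is the majority value of a jointly measurable function,
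and $D_j(y)X=\lim_{i\to\infty}i\log\theta_y(\exp(X/i))$.

\begin{lemma}\label{derivative}
\begin{enumerate}
\item Each $\fk_j$ is semisimple and has no ideal isomorphic to $\su(2)$.
\item If $D_j$ vanishes almost everywhere on $Y_j$ for every $j$,
then $\Gamma$ is finite.
\item Let $\psi\in\Aut(Y,\mu)$ commute with $\Gamma$.
Suppose that $\psi(y)=\ell(y)\,y\,g$,
where $g\in G$ and $\ell:Y\to L$ is measurable.
Then $\psi$ preserves $Y_j$ modulo null sets, and
$D_j(\psi(y))=\Ad(g^{-1})D_j(y)$ for almost every $y\in Y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\:
Otherwise, the identity component of $K_j$ maps onto
the circle or onto $SO(3)$.
A subgroup of finite index in $\Gamma$ has dense image
in this identity component.
So the circle or $SO(3)$ contains an infinite Kazhdan group.
The first is impossible because the circle is abelian.
In the second case, the preimage in $SU(2)$ contradicts
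Theorem \ref{GHW} (2).

(2)\:
If $D_j(y)=0$, then $K_y$ is open and the orbit $K\cdot y$ is finite.
So Lemma \ref{finiteorbits} applies.

(3)\:
By continuity, $\psi$ commutes with $K$.
Hence, for almost every $y$ and almost every $k$,
\[
\pi_{\psi(y)}(k)=\psi(\pi_y(k))=\ell(\pi_y(k))\,\pi_y(k)\,g.
\]
The first equality and the injectivity of $\psi$ give $K_{\psi(y)}=K_y$.
The function $k\mapsto\ell(\pi_y(k))$ is measurable
and takes countably many values.
So it agrees with its right translate by $h$ outside a set
whose measure tends to $0$ as $h\to1$.
Therefore $h\mapsto g^{-1}\theta_y(h)g$ is a linear part of $\pi_{\psi(y)}$.
\end{proof}

\section{An invariant billiard}

In this section $\X$ is $\EE^n$ or $\HH^n$.
Let $A\in\fp$ correspond to the first vector of the frame at $o$,
and put $a_t:=\exp(tA)$.
Then $t\mapsto ya_t$ moves the frame $y$ by parallel transport
along the geodesic determined by its first vector.
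This motion does not commute with $\Gamma$,
because the elements of $\Gamma$ cut geodesics.
We repair this by changing the way in which $P$ is glued together.

Let $\cF$ be the set of unit tangent vectors $f$ with three properties.
The base point of $f$ lies on exactly one hyperplane of $\cA$,
the vector $f$ is normal to that hyperplane,
and the geodesic ray in direction $f$ begins inside $P$.
We think of $f$ as one side of a wall.
The $(n{-}1)$-dimensional volume on each side of each hyperplane
defines a $\sigma$-finite measure on $\cF$.

Let $\gamma\in\Gamma$ and $f\in\cF$.
A small open half-ball on the side of $f$ lies in
one component of $P\setminus\bigcup\cA_\gamma$.
Let $c(\gamma,f)\in L$ be the isometry by which $\gamma$ acts there.
Then $\gamma\cdot f:=c(\gamma,f)f$ is a measure preserving action on $\cF$,
with cocycle $c$.

\begin{lemma}\label{gluing}
After deleting from $\cF$ the vectors based in an $L$-invariant set of area zero,
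there is a measurable map $\lambda:\cF\to L$ with the following properties,
where $\tau(f):=-\lambda(f)f$.
\begin{enumerate}
\item For all $f\in\cF$, we have $\tau(f)\in\cF$ and
$\lambda(\tau(f))=\lambda(f)^{-1}$.
In particular, $\tau$ is an involution.
\item For all $f\in\cF$ and $\gamma\in\Gamma$, we have
$\lambda(\gamma\cdot f)=c(\gamma,\tau(f))\,\lambda(f)\,c(\gamma,f)^{-1}$.
\item The set $J:=\{f\in\cF\mid\lambda(f)\neq1\}$ has finite measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the set of all possible gluings
\[
\cE:=\{(f,\ell)\in\cF\times L\mid-\ell f\in\cF\}
\]
the product of the measure on $\cF$ and counting measure.
The group $\Gamma$ acts on $\cE$ by
\[
\gamma\cdot(f,\ell):=
\bigl(\gamma\cdot f,\ c(\gamma,-\ell f)\,\ell\,c(\gamma,f)^{-1}\bigr).
\]
This action commutes with the involution
$\iota(f,\ell):=(-\ell f,\ell^{-1})$, and both preserve the measure.

The original gluing of $P$ is $E_0:=\{(f,1)\mid f,-f\in\cF\}$.
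A point $(f,1)\in E_0$ is mapped by $\gamma$ into $E_0$
unless $c(\gamma,f)\neq c(\gamma,-f)$.
That can happen only when $f$ is based in $P\cap\bigcup\cA_\gamma$,
which has finite area.
Applying this to $\gamma$ and $\gamma^{-1}$, we obtain a cocycle
\[
b(\gamma):=1_{\gamma\cdot E_0}-1_{E_0}\in L^2(\cE).
\]
By Theorem \ref{propertyT} (2), the set $b(\Gamma)$ is bounded.
Its circumcenter $w$ lies in its closed convex hull
and is fixed by the affine action.
So $u:=1_{E_0}+w$ is $\Gamma$-invariant.

Each function $1_{\gamma\cdot E_0}$ is nonnegative and $\iota$-invariant,
and its sum over $\ell$ is at most $1$ for every $f$.
These properties pass to convex combinations and to limits almost everywhere,
so $u$ has them too.
Put $E:=\{u>1/2\}$.
After deleting a null set as in the statement,
$E$ is invariant under $\Gamma$ and $\iota$,
and for each $f$ there is at most one $\ell$ with $(f,\ell)\in E$.
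The symmetric difference of $E$ and $E_0$ has measure
at most $4\lVert w\rVert^2$.

Define $\lambda(f):=\ell$ if $(f,\ell)\in E$.
If there is no such $\ell$, let $\lambda(f)$ be the reflection
in the hyperplane normal to $f$, so that $\tau(f)=f$.
In the first case, (1) and (2) express the invariance of $E$.
In the second case they hold because
an isometry conjugates reflections to reflections.
Finally, if $f\in J$, then either $(f,1)\in E_0\setminus E$
or $f$ is based on $\partial P$.
This proves (3).
\end{proof}

By (1), $\lambda(f)=1$ implies that $-f\in\cF$ and $\lambda(-f)=1$.
So $J$ contains the inward normals along $\partial P$,
and it contains both sides of an interior wall whenever it contains one.
Also $\tau(J)=J$.

\begin{proposition}\label{billiard}
There are $\varphi\in\Aut(Y,\mu)$ commuting with $\Gamma$
and a measurable map $\ell:Y\to L$ such that
$\varphi(y)=\ell(y)\,y\,a_1$ for almost every $y$.
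\end{proposition}

\begin{proof}
We use the standard description of Haar measure along a hyperplane \cite{Sa}.
The frames based on a hyperplane carry the flux measure.
This is the product of area and the Haar measure of $M$,
weighted by the absolute value of the normal component of the first vector.
The flux measure is preserved by isometries.
In the coordinates $(z,t)\mapsto za_t$, the measure $\mu$ is,
up to normalization, the product of the flux measure and $dt$.
In particular, passing from one hyperplane to another along geodesics
preserves the flux measure.

Let $\Sigma^+$ (resp.\ $\Sigma^-$) be the set of frames
that are based at the base point of some $f\in J$
and whose first vector has positive (resp.\ negative) inner product with $f$.
Both sets have finite flux measure.
Hence almost every geodesic passes through
only finitely many base points of $J$.
Call $y\in G$ generic if every $L$-translate of the geodesic $t\mapsto ya_to$
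has this property, and if this geodesic meets the hyperplanes of $\cA$
only transversally, at points which lie on a single hyperplane
and outside the deleted null set.
The generic frames form a conull set which is invariant under
$L$ on the left and under $a_t$ on the right.
We consider only generic frames.

A frame over $P$ moves according to the following rule.
It travels along $t\mapsto ya_t$.
Whenever it arrives at a hyperplane of $\cA$,
coming from the side into which $f\in\cF$ points,
it is multiplied on the left by $\lambda(f)$.
It then leaves on the side into which $\tau(f)$ points, so it stays over $P$.
The rule has an effect only when $f\in J$.

We check that this defines a measure preserving flow.
For $z\in\Sigma^+$, let $r(z)>0$ be the first time at which
$za_t$ lies in $\Sigma^-$.
It is finite because geodesics leave $P$.
Following geodesics backwards, we see that $(z,t)\mapsto za_t$ identifies
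$\{(z,t)\mid z\in\Sigma^+,\ 0<t<r(z)\}$ with $Y$ modulo null sets.
Likewise, $z\mapsto za_{r(z)}$ is a measure preserving bijection
$\Sigma^+\to\Sigma^-$.
By Lemma \ref{gluing} (1), multiplication by $\lambda(f)$ is
a measure preserving bijection $\Sigma^-\to\Sigma^+$.
Let $T:\Sigma^+\to\Sigma^+$ be the composite of these two bijections.
Our motion is the special flow over $T$ with roof function $r$.
Since $\Sigma^+$ has finite measure, Poincar\'e recurrence shows that
the sums of $r$ along almost every forward and backward orbit of $T$ diverge.
So the flow is defined for all times almost everywhere, and it preserves $\mu$.
Its time one map $\varphi$ has the stated form.

It remains to show that $\varphi$ commutes with $\gamma\in\Gamma$.
Let $y(t)$ be a trajectory, and put $y'(t):=\gamma\cdot y(t)$
when $y(t)\in Y$.
On a bounded time interval, $y(t)$ jumps finitely often
and crosses $\bigcup\cA_\gamma$ finitely often.
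Between these times, $y'(t)$ is a fixed $L$-translate of $y(t)$.
So $y'(t)$ is a piecewise geodesic motion,
and it meets the hyperplanes of $\cA$ at the same times as $y(t)$.
Suppose that $y(t)$ arrives at a hyperplane from the side of $f$.
Then $y'(t)$ arrives from the side of $\gamma\cdot f$,
and Lemma \ref{gluing} (2) gives
\[
y'(t+)=c(\gamma,\tau(f))\,\lambda(f)\,y(t-)
=\lambda(\gamma\cdot f)\,c(\gamma,f)\,y(t-)
=\lambda(\gamma\cdot f)\,y'(t-).
\]
Thus $y'(t)$ obeys the rule at every crossing.
It is therefore the trajectory starting at $\gamma\cdot y(0)$.
\end{proof}

\section{Finiteness of Kazhdan subgroups}

We can now combine the derivative with the billiard.

\begin{theorem}\label{main}
Let $P$ be a polytope in $\EE^n$ or $\HH^n$, where $n\geq1$.
Every subgroup of $\Aut(P)$ with property (T) is finite.
\end{theorem}

\begin{proof}
Let $\Gamma$ be such a subgroup, and keep the notation above.
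Fix $j$ and $X\in\fk_j$, and put $Z(y):=D_j(y)X\in\fg$ for $y\in Y_j$.
By Proposition \ref{billiard} and Lemma \ref{derivative} (3),
\[
Z(\varphi^i(y))=\exp(-i\ad A)\,Z(y)\qquad(i=1,2,\dots)
\]
for almost every $y\in Y_j$.
By Poincar\'e recurrence, for almost every $y$
a subsequence of the left side converges to $Z(y)$.
The operator $\ad A$ is nilpotent in the Euclidean case,
and diagonalizable over $\R$ in the hyperbolic case.
In either case, a recurrent vector of $\exp(-\ad A)$
lies in the kernel of $\ad A$.
Hence $[A,Z(y)]=0$ almost everywhere on $Y_j$.

Let $g\in M$.
Lemma \ref{derivative} (3) also applies to $y\mapsto yg$,
and gives $Z(yg)=\Ad(g^{-1})Z(y)$.
Therefore $[\Ad(g)A,Z(y)]=0$ almost everywhere on $Y_j$.
Finitely many of the vectors $\Ad(g)A$ span $\fp$,
so $Z(y)$ centralizes $\fp$.
Write $Z(y)=Z_\fm+Z_\fp$.
Then $[Z_\fm,\fp]=0$, because this is the $\fp$-component of $[Z(y),\fp]$.
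Since $\fm$ acts faithfully on $\fp$, we get $Z_\fm=0$.
Thus $Z(y)$ lies in $\fp$ and commutes with $\fp$.

Letting $X$ run through a basis of $\fk_j$, we conclude that
the image of $D_j(y)$ is abelian for almost every $y\in Y_j$.
As $\fk_j$ is semisimple by Lemma \ref{derivative} (1),
this forces $D_j(y)=0$.
By Lemma \ref{derivative} (2), $\Gamma$ is finite.
\end{proof}

\begin{remark}\label{germs}
The theorem fails if curved pieces are allowed.
For $n\geq5$, an infinite Kazhdan subgroup of $SO(n)$ can act
by rotations on a ball in $P$ and trivially elsewhere.
There is also no obstruction at the level of germs.
Suppose that $o$ is an interior point of $P$, and let $g\in M$.
Take a small polytope $Q$ around $o$, and $h\in G$ such that
$hQ\subset P$ is disjoint from $Q\cup gQ$.
First exchange $Q$ with $hQ$ using $h$,
and then exchange $hQ$ with $gQ$ using $gh^{-1}$.
The composite is a scissors automorphism that equals $g$ near $o$.
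So a subgroup of $\Aut(P)$ maps onto $O(n)$.
Theorem \ref{main} shows that this map has no homomorphic section
over any infinite Kazhdan subgroup.
\end{remark}

\section{The spherical case}

On the sphere, recurrence gives no information.
However, the results of Sections 2 and 3 remain available.
We begin with a well-known comparison lemma,
whose short proof we recall.

\begin{lemma}\label{comparison}
Let $P,Q\subset\Sph^n$ be polytopes with $\vol Q<\vol P$.
Then $Q$ is scissors congruent to a subpolytope of $P$.
In particular, $\Aut(Q)$ embeds in $\Aut(P)$.
\end{lemma}

\begin{proof}
Assume first that $4^n\vol Q<\vol P$.
Let $V(r)$ be the volume of a ball of radius $r$.
Cut $Q$ along the Voronoi cells of a maximal $r$-separated subset of $\Sph^n$.
Each piece lies in a ball of radius $r$.
As $r\to0$, the number of pieces is at most $(\vol Q+o(1))/V(r/2)$,
while $P$ contains at least $(\vol P-o(1))/V(2r)$
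disjoint open balls of radius $r$.
For small $r$, the pieces can therefore be moved into distinct balls.

In general, averaging over $G$ gives $g\in G$ with
$\vol(gQ\cap P)\geq\vol Q\vol P/\vol\Sph^n$.
Remove $Q\cap g^{-1}P$ from $Q$, remove its image from $P$, and repeat.
The difference $\vol P-\vol Q$ does not change,
so $\vol Q$ decreases geometrically.
After finitely many steps, either nothing is left of $Q$
or the first case applies.
\end{proof}

\begin{theorem}\label{spherical}
Let $P\subset\Sph^n$ be a polytope.
\begin{enumerate}
\item Suppose that $\Aut(P)$ contains an infinite Kazhdan group $\Gamma$.
Then $\Gamma$ has a homomorphism with infinite image to a compact Lie group.
Moreover, either $n\geq5$, or $n=4$ and $\vol P\geq\frac12\vol\Sph^4$.
\item If $n\geq5$, or if $n=4$ and $\vol P>\frac12\vol\Sph^4$,
then $\Aut(P)$ contains an infinite Kazhdan group.
\end{enumerate}
\end{theorem}

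\begin{proof}
(1)\:
By Lemma \ref{derivative} (2), there are $j$ and
a set of points $y\in Y_j$ of positive measure with $D_j(y)\neq0$.
So $K_j$ is infinite, and the image of $\Gamma$ is dense in it.
Fix such a point $y$.
By Lemma \ref{derivative} (1), the image of $D_j(y)$ in $\fg=\so(n{+}1)$
contains a compact simple Lie algebra of rank at least $2$.
Such an algebra has dimension at least $8$, so $n\geq4$.

Suppose that $n=4$.
The only candidates of dimension at most $10$ are $\su(3)$ and $\so(5)$,
and $\su(3)$ has no nontrivial real representation of dimension $5$.
So $D_j(y)$ maps an ideal of $\fk_j$ isomorphically onto $\so(5)$.
We regard $\pi_y$ and $\theta_y$ as maps on $K_j$.
Let $p:\Spin(5)\to SO(5)\subset G$ be the double covering.
There is a homomorphism $\rho:\Spin(5)\to K_j$
such that $\theta_y\circ\rho=p$ near $1$.
For $k\in K_j$, define
\[
\sigma_k(g):=k\rho(g)\cdot y\qquad(g\in\Spin(5)).
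\]
For almost every $k$, this map takes values in $Y$ almost everywhere.

We claim that $\sigma_k$ is at most two-to-one.
Suppose that $q=\rho(g)$ fixes $y$, and let $h\in K_j$ be near $1$.
For most $k$,
\[
\pi_y(kqhq^{-1})=\pi_y(kqh)=\pi_y(kq)\theta_y(h)=\pi_y(k)\theta_y(h).
\]
Hence $\theta_y(qhq^{-1})=\theta_y(h)$.
Taking $h$ in the image of $\rho$, we see that $g$ is central in $\Spin(5)$.
The center has order two, which proves the claim.

Next put $\beta_k(g):=\sigma_k(g)p(g)^{-1}\in G$.
By the definition of a linear part,
the measure of $\{(k,g)\mid\beta_k(gh)\neq\beta_k(g)\}$
tends to $0$ as $h\to1$ in $\Spin(5)$.
If the level set of $\beta_k$ through $g$ is null,
then $\beta_k(gh)\neq\beta_k(g)$ for almost every $h$.
Averaging over shrinking neighborhoods of $1$ shows that
such pairs $(k,g)$ form a null set.
So, for almost every $k$, the map $\beta_k$ takes
only countably many values outside a null set.

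For such $k$, the map $\sigma_k$ is a left translate of $p$
on each of countably many measurable pieces.
Give $\Spin(5)$ the Haar measure that locally corresponds to $\mu$ under $p$.
Its total mass is $2\mu(SO(5))=\mu(G)$.
Since $\sigma_k$ is at most two-to-one, we obtain $\mu(G)\leq2\mu(Y)$.
Finally, $\mu(Y)/\mu(G)=\vol P/\vol\Sph^4$.

(2)\:
Let $C\subset G$ be a finite group, and let $\Lambda\subset G$ be
an infinite Kazhdan group that centralizes $C$.
A Dirichlet fundamental domain $Q$ for $C$ is a polytope
of volume $\vol\Sph^n/\#C$.
The action of $\Lambda$ on $\Sph^n/C$ gives a homomorphism
$\Lambda\to\Aut(Q)$.
Explicitly, $g\in\Lambda$ acts by $zg$ on $Q\cap(zg)^{-1}Q$, for $z\in C$.
The kernel is contained in $C$, so the image is an infinite Kazhdan group.
By Lemma \ref{comparison}, it suffices to arrange that $\vol Q<\vol P$.

For $n=4$, take $C=\{\pm1\}$ and an infinite Kazhdan subgroup $\Lambda$
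of $SO(5)$ \cite{Ma,Su}.
For $n\geq5$, write $\R^{n+1}=\C^3\oplus\R^{n-5}$.
Let $C$ consist of the $N$-th roots of unity,
acting as scalars on $\C^3$ and trivially on $\R^{n-5}$, with $N$ large.
Let $\Lambda$ be the group of matrices in $SU(3)$
with entries in $\Z[\sqrt{-1},1/5]$.
Since $5$ splits in $\Q(\sqrt{-1})$,
this $S$-arithmetic group is a cocompact lattice in $SL_3(\Q_5)$.
It is therefore infinite and has property (T) \cite[Chapter 1]{BHV}.
\end{proof}

The image of a Kazhdan group is a Kazhdan group.
So Theorems \ref{main} and \ref{spherical} have a consequence
that does not depend on the geometry.

\begin{corollary}
Let $\Gamma$ be a Kazhdan group all of whose homomorphisms
to compact Lie groups have finite image.
For every Euclidean, hyperbolic or spherical polytope $P$,
every homomorphism $\Gamma\to\Aut(P)$ has finite image.
In particular, $\Aut(P)$ contains no infinite simple Kazhdan group.
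\end{corollary}

\begin{proof}
Only the last assertion needs comment.
Finitely generated linear groups are residually finite, by Mal'cev's theorem.
So a finitely generated infinite simple group has
no nontrivial homomorphism to a compact Lie group.
\end{proof}

The proof of Theorem \ref{spherical} (2) also applies to a hemisphere
of $\Sph^4$, so the inequality in (1) cannot be made strict.

\begin{problem}
Let $P\subset\Sph^4$ be a polytope with $\vol P=\frac12\vol\Sph^4$,
and suppose that $\Aut(P)$ contains an infinite Kazhdan group.
Must $P$ be scissors congruent to a hemisphere?
\end{problem}

The one-dimensional theorem of \cite{Co} allows the pieces to be rescaled,
and it needs only property FW, which is weaker than property (T).
Our proof uses both the invariant volume and the full strength of property (T).

\begin{problem}
Let $P\subset\EE^n$ be a polytope with $n\geq2$.
\begin{enumerate}
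\item Can $\Aut(P)$ contain an infinite group with property FW?
\item Can an infinite Kazhdan group act faithfully on $P$
by piecewise similarities with polyhedral pieces?
\end{enumerate}
\end{problem}

\end{document}
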